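# Threshold between spatial and polarization symmetry breaking of bright solitary waves in incoherently coupled nonlinear Schrödinger equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the fastest modulational instability (MI) of bright solitons of incoherently coupled nonlinear Schrödinger equations with normal group velocity dispersion (GVD), taking into account all modulation frequencies and all complex eigenvalues. For the linearly polarized soliton we prove that there is exactly one threshold $\beta_{sn}$ of the relative strength of cross-phase modulation, and that $3.40<\beta_{sn}<3.46$. Below it the fastest mode bends the soliton stripe, and above it the fastest mode breaks the polarization symmetry. Oscillatory modes are strictly slower in both regimes. A single universal threshold governs solitons with any number of components that share a common profile. We also obtain an exact dispersion relation for the real growth rates.

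## I. INTRODUCTION

Modulational instability is the spontaneous growth of ripples on a uniform nonlinear wave [1]. A soliton stripe is uniform along one coordinate and is therefore also exposed to MI. For the single nonlinear Schrödinger (NLS) equation, Zakharov and Rubenchik [2] showed that long-wave perturbations produce necks when GVD is anomalous and snaking when it is normal (see the review [3]). The normal case is harder, because the eigenvalues can be complex. Deconinck, Pelinovsky and Carter [4] found oscillatory neck and snake branches numerically. Instability of this kind was later proved at high frequencies [5], and oscillatory snaking has been observed [6].

A second field component makes polarization instabilities possible. Skryabin and Firth [7] identified four branches of MI in two incoherently coupled NLS equations. For normal GVD they found that an anti-phase neck mode overtakes the snake when the cross-phase coefficient $\beta$ exceeds about $3.47$. This conclusion rests on long-wave expansions and numerics. It compares real branches only, although the oscillatory modes of [4] also belong to the spectrum of the coupled system. To our knowledge, even for the single NLS equation there has been no proof that the snake is faster than those modes.

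Here we prove that the transition exists and is unique, with the full spectrum included. We enclose the threshold, slightly correcting its value, and extend the result to $N$ components.

Several of our tools are standard: the Birman–Schwinger reduction [8], the solution of the $\mathrm{sech}^2$ well in Gegenbauer polynomials [9], and the vanishing of the energy on complex modes [10]. The splitting about the ground state of $-\partial_x^2-4\,\mathrm{sech}^2x$ in Section V B is taken from [5], where it is used asymptotically. No simulations are used. Decimal numbers are values of the explicit expressions given in the text.

Section II introduces the model and states the result. Section III reduces the search for the fastest mode to a self-adjoint problem, which is solved in Section IV. Section V compares the instabilities. Sections VI and VII contain a discussion and a summary.

## II. MODEL EQUATIONS AND MAIN RESULT

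We consider $N\ge2$ envelopes obeying

$$i\partial_zE_j+\tfrac12\partial_x^2E_j+\gamma\partial_t^2E_j+\sum_{j'}M_{jj'}|E_{j'}|^2E_j=0 .\tag{1}$$

The GVD is normal, $\gamma<0$. The matrix $M$ is symmetric and irreducible, with nonnegative entries. The solitons with a common profile are

$$E_j=c_j\sqrt{2\kappa}\,\mathrm{sech}(\sqrt{2\kappa}\,x)\,e^{i\kappa z},\qquad c_j>0,\qquad \sum_{j'}M_{jj'}c_{j'}^2=1 .\tag{2}$$

The linearly polarized soliton of [7] has $N=2$, $M_{11}=M_{22}=1$, $M_{12}=\beta>0$ and $c_j^2=1/(1+\beta)$.

We perturb the real and imaginary parts of the amplitudes by terms proportional to $e^{\kappa\lambda z}\cos\Omega t$, and take $\sqrt{2\kappa}\,x$ as the new $x$. Along an eigenvector of the matrix $(c_jM_{jj'}c_{j'})$ with eigenvalue $-\sigma$, the eigenvalue problem (EVP) in $L^2(\mathbb R)$ is

$$(L-\rho+4\sigma V)u=-\lambda w,\qquad (L-\rho)w=\lambda u,\tag{3}$$

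$$L=-\partial_x^2+1-2V,\qquad V=\mathrm{sech}^2x,\qquad \rho=-\gamma\Omega^2/\kappa>0 .$$

The positive eigenvector $(c_j)$ has $\sigma=-1$ and describes in-phase perturbations. By the Perron–Frobenius theorem, the other eigenvectors have $-1<\sigma\le1$. They are orthogonal to $(c_j)$ and so change the polarization. Let $\sigma_*$ be the largest $\sigma$. For the linearly polarized soliton,

$$\sigma_*=\frac{\beta-1}{\beta+1}.$$

EVP (3) separates further into even (neck) and odd (snake) modes. We call a choice of $\sigma$ and parity a *sector*.

**Main result.** *There are constants $\Gamma_s$, $\sigma_{sn}$ and a continuous, strictly increasing function $\Gamma_n(\sigma)$, all independent of $N$, $M$ and $\kappa$, with*

$$0.657<\Gamma_s<0.660,\qquad \Gamma_n(\sigma_{sn})=\Gamma_s,\qquad \tfrac6{11}<\sigma_{sn}<\tfrac{123}{223},$$

*such that the following holds.*

*(i) If $\sigma_*<\sigma_{sn}$, the maximum of $\mathrm{Re}\,\lambda$ over all frequencies and all modes is $\Gamma_s$. Every mode attaining it is odd and in-phase, with $\lambda$ real.*

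*(ii) If $\sigma_*>\sigma_{sn}$, this maximum is $\Gamma_n(\sigma_*)>\Gamma_s$. Every mode attaining it is even and belongs to $\sigma=\sigma_*$, with $\lambda$ real.*

*In particular, the linearly polarized soliton has a unique threshold, and $3.40<\beta_{sn}<3.46$.*

## III. MODULATIONAL INSTABILITY OF SOLITONS. REDUCTION TO A SELF-ADJOINT PROBLEM

The operator $L$ has the eigenvalue $0$, with eigenfunction $\varphi=\mathrm{sech}\,x/\sqrt2$, and continuous spectrum $[1,\infty)$. Since $V$ decays, the spectrum of (3) in $\mathrm{Re}\,\lambda>0$ consists of isolated eigenvalues. They are real or come in conjugate pairs, so we write

$$\Lambda=i\lambda=\omega+iy,\qquad \omega\ge0,\qquad y=\mathrm{Re}\,\lambda>0 .$$

For $a=u+iw$ and $b=u-iw$, EVP (3) becomes

$$(L-\zeta_1)a=(L-\zeta_2)b=-2\sigma V(a+b),\qquad \zeta_{1,2}=\rho\pm\Lambda .\tag{4}$$

In terms of $f=V^{1/2}u$ this is equivalent to

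$$f=-2\sigma[K(\zeta_1)+K(\zeta_2)]f,\qquad K(\zeta)=V^{1/2}(L-\zeta)^{-1}V^{1/2}.\tag{5}$$

The operator $K$ is of trace class. The free Green function and a Neumann series give $\|K(\zeta)\|\le(|1-\zeta|^{1/2}-2)^{-1}$ for $|1-\zeta|>4$. Hence $K\to0$ as $|\zeta|\to\infty$.

In a given sector, let $\mu(\zeta)\ge0$ be the top of the spectrum of the self-adjoint operator $-4\sigma\,\mathrm{Re}\,K(\zeta)$, where $\mathrm{Re}\,K=(K+K^*)/2$. Pairing (5) with $f$ and taking the real part shows that every unstable eigenvalue obeys

$$\mu(\rho+\omega+iy)+\mu(\rho-\omega+iy)\ge2 .\tag{6}$$

Conversely, if $\mu(\rho+iy)=1$, then $\lambda=y$ is a real eigenvalue.

Define $\bar\mu(y)=\sup_{\rho\in\mathbb R}\mu(\rho+iy)$. This function is continuous and tends to zero as $y\to\infty$. Where it is positive, the supremum is attained. For $y'>y$, the Poisson formula expresses $\mathrm{Re}\,K(\rho+iy')$ as an average of $\mathrm{Re}\,K$ over the line $\mathrm{Im}\,\zeta=y$. Since $\mu$ vanishes at the ends of that line, $\bar\mu$ is strictly decreasing wherever it is positive.

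Now consider either the even sector with $\sigma>0$ or the odd sector with $-1\le\sigma<0$, and suppose that $\bar\mu(\Gamma)=1$. By (6), no eigenvalue has $y>\Gamma$.

The supremum $\bar\mu(\Gamma)$ is attained at some $\rho>0$, because $\mu(\rho+iy)<1$ for $\rho\le0$. In the first sector this follows from $L\ge0$. In the second, $L-4V\ge0$ on odd functions, its odd ground state being $\varphi'$. Hence $\mathrm{Re}\,K(\rho+iy)<V^{1/2}L^{-1}V^{1/2}\le\frac14$. Thus $\Gamma$ is a real eigenvalue for normal GVD.

Suppose that an eigenvalue had $y=\Gamma$ and $\omega>0$. Equality would hold in (6), so $f$ would be a top eigenvector of both operators $-4\sigma\,\mathrm{Re}\,K(\rho\pm\omega+i\Gamma)$. With $B=L-\rho$, this means

$$[(B\mp\omega)^2+\Gamma^2]u=-4\sigma(B\mp\omega)Vu .$$

Subtracting these two equations gives $Bu=-2\sigma Vu$. EVP (3), in the form $(B^2+\lambda^2)u=-4\sigma BVu$, then gives $B^2u=\lambda^2u$. This is impossible, because $\lambda^2$ is not real. We conclude:

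**(A)** *In these two types of sector, the root $\Gamma$ of $\bar\mu(\Gamma)=1$ is the largest growth rate over all $\rho>0$, and only real eigenvalues attain it.*

The argument does not cover even modes with $\sigma<0$, for which $\mu$ can be large at negative $\mathrm{Re}\,\zeta$. These are the oscillatory neck modes, treated in Section V B.

## IV. EXACT DISPERSION RELATION FOR REAL GROWTH RATES

### A. Matrix representation

For $\mathrm{Im}\,\zeta>0$ put $k=\sqrt{1-\zeta}=p-iq$ with $p,q>0$. Then

$$\mathrm{Re}\,\zeta=1-p^2+q^2,\qquad \mathrm{Im}\,\zeta=2pq .$$

Let $G_n(\xi)$ be the Gegenbauer polynomials, orthonormal on $(-1,1)$ with weight $(1-\xi^2)^p$. The functions $f_n=(\mathrm{sech}\,x)^{1+k}G_n(\tanh x)$ form an orthonormal basis of $L^2(\mathbb R)$. In a given sector all indices run over $s,s+2,s+4,\dots$, where $s=0$ for even modes and $s=1$ for odd modes.

For a polynomial $F(\xi)$, with $\xi=\tanh x$, direct differentiation gives

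$$(L-\zeta)\,[\mathrm{sech}^kx\,F]=V\,\mathrm{sech}^kx\;TF,\qquad T=-(1-\xi^2)\partial_\xi^2+2(k+1)\xi\partial_\xi+k(k+1)-2 .$$

Thus the matrix of $K$ in the basis $f_n$ is the inverse of the matrix of $T$ in the basis $G_n$. Introduce

$$m_n=n+p+\tfrac12,\qquad P_n=\prod_{j=1}^n\frac{j}{j+2p},\qquad D_{jn}^2=\frac{4m_jm_nP_n}{P_j}\quad(j<n),$$

where the product defining $P_n$ runs over all integers $1,\dots,n$, and $D_{jn}>0$.

The unnormalized polynomials satisfy $\xi C_n'=nC_n+C_{n-1}'$ and $C_{n+1}'-C_{n-1}'=2m_nC_n$, and $\|C_n\|^2$ is proportional to $1/(m_nP_n)$ [9]. It follows that $\xi G_n'=nG_n+\sum_{j<n}D_{jn}G_j$. Therefore $T$ is upper triangular, with

$$T_{nn}=d_n=(m_n-iq)^2-\tfrac94,\qquad T_{jn}=-2iqD_{jn}.$$

This matrix can be inverted in closed form. Write $D_{jn}=2\check m_j\hat m_n$, where $\check m_j=(m_j/P_j)^{1/2}$ and $\hat m_n=(m_nP_n)^{1/2}$. Let $r_n$ be the entries of row $j$ of $T^{-1}$, and let $Z_n=\sum_{j'\le n}r_{j'}\check m_{j'}$. Then $r_j=1/d_j$, and for $n>j$

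$$d_nr_n=4iq\,\hat m_nZ_{n-2},\qquad Z_n=Z_{n-2}\Big(1+\frac{4iqm_n}{d_n}\Big)=Z_{n-2}\,\frac{\bar d_n}{d_n}.$$

Hence

$$K_{jn}=\frac{2iqD_{jn}}{d_jd_n}\prod_{j<j'<n}\frac{\bar d_{j'}}{d_{j'}} .$$

Multiplying $f_n$ by $\exp\big(i\arg d_n+2i\sum_{j<n}\arg d_j\big)$ turns these entries into $2iqD_{jn}/|d_jd_n|$. In the new basis the Hermitian operator $1+4\sigma\,\mathrm{Re}\,K$ has the entries

$$\frac{\Delta_n}{|d_n|^2}\quad\text{(diagonal)},\qquad \frac{4i\sigma qD_{jn}}{|d_jd_n|}\quad(j<n),\tag{7}$$

where

$$\Delta_n=(m_n^2+q^2-\alpha)^2+4\alpha q^2-4\sigma^2,\qquad \alpha=\tfrac94-2\sigma .\tag{8}$$

### B. Dispersion relation and stability criteria

After removal of the factors $|d_n|$, the off-diagonal part of (7) is $i$ times a real antisymmetric matrix. Its principal minors vanish for odd order and are squared Pfaffians for even order. Because $D_{jn}$ factorizes, the terms after the first in the row expansion of each Pfaffian cancel in pairs. By induction, the Pfaffian is the product of the entries that join consecutive pairs of indices.

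Put $F_{jn}=16\sigma^2q^2D_{jn}^2/(\Delta_j\Delta_n)$. Expanding the Fredholm determinant of (7) in principal minors, we find that *$\lambda=2pq$ is an eigenvalue at $\rho=1-p^2+q^2$ if and only if*

$$\Big(\prod_n\frac{\Delta_n}{|d_n|^2}\Big)\Big[1-\sum_{j<n}F_{jn}+\sum_{j<n<j'<n'}F_{jn}F_{j'n'}-\dots\Big]=0 .\tag{9}$$

The series converges absolutely, since $D_{jn}^2\le4m_jm_n$ and $\Delta_n\sim n^4$. Its poles are cancelled by the product in front.

For estimates we introduce

$$S=\sum_{n>s}\frac{D_{sn}^2}{\Delta_n},\qquad R=\sum_{s<j<n}F_{jn}.$$

**(B)** *Let $\Delta_n>0$ for all $n>s$. Then*

$$\mu>1\quad\text{if}\quad \Delta_s<16\sigma^2q^2S,\tag{10}$$

$$\mu<1\quad\text{if}\quad \Delta_s>0\ \text{ and }\ \sum_{j<n}F_{jn}=R+\frac{16\sigma^2q^2S}{\Delta_s}<1 .\tag{11}$$

To obtain (10), evaluate the form (7) on the vector with components $|d_s|$ and $4i\sigma qD_{sn}|d_n|/\Delta_n$ for $n>s$. The cross terms between indices larger than $s$ cancel by antisymmetry, which leaves $\Delta_s-16\sigma^2q^2S$.

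To obtain (11), rescale the diagonal of (7) to unity. The result is $1+iA$, with $A$ real and antisymmetric and $A_{jn}^2=F_{jn}$. The eigenvalues of $iA$ come in pairs of opposite sign, so $\|A\|^2\le\sum_{j<n}F_{jn}$.

### C. Bounds on the sums

We need three values of $\sigma$. Set $\ell=\frac{13}4$ for $\sigma=-1$ and $n\ge3$, and set $\ell=\frac34$ for $\sigma=\frac6{11}$ or $1$ and $n\ge2$. Equation (8) gives

$$\Delta_n\ge(m_n^2+q^2-\ell-1)^2+4(q^2-\ell)=[(m_n-1)^2+q^2-\ell]\,[(m_n+1)^2+q^2-\ell]>0 .$$

The sum of $m_n/\Delta_n$ is therefore bounded by a telescoping series:

$$\sum_{n'\ge n}\frac{m_{n'}}{\Delta_{n'}}\le U_n=\frac1{4[(m_n-1)^2+q^2-\ell]}.\tag{12}$$

Since $P_n$ decreases with $n$, so does $D_{jn}^2/m_n$. In particular,

$$D_{0n}^2\le2m_n,\qquad D_{1n}^2\le6m_n,\qquad D_{2n}^2\le10m_n,\qquad \sum_{n\le j<j'}F_{jj'}\le32\sigma^2q^2U_n^2 .\tag{13}$$

## V. COMPETITION OF INSTABILITIES FOR NORMAL GVD

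At fixed parity and fixed sign of $\sigma$, the function $\mu$ is proportional to $|\sigma|$. We use this fact repeatedly.

### A. Branches that are absent

First take odd modes with $\sigma=1$. Here $\Delta_1\ge(2+q^2)^2+q^2-4\ge5q^2$ and $U_3\le1/(22+4q^2)$. Hence $S\le\frac3{11}$ and $R\le\frac1{11}$, and the sum in (11) is at most $\frac{48}{55}+\frac1{11}<1$. So $\mu<1$ everywhere, and (6) gives:

**(C)** *For $0<\sigma\le1$ there are no unstable odd modes at any frequency.*

Next take even modes with $\sigma=-1$ and $\mathrm{Re}\,\zeta\ge0$. Then $p^2\le1+q^2$, so

$$\tfrac{17}4-m_0^2-q^2\ge2-\tfrac52q^2 .$$

For $q^2\le\frac45$ this gives $\Delta_0\ge7q^2$. For larger $q$ the same bound follows from $\Delta_0\ge17q^2-4$. We also have $\Delta_2\ge21q^2$ and $D_{02}^2=2+3/(1+p)$.

If $p\ge\frac12$, then $D_{02}^2\le4$ and $\Delta_2>18.5$, so $F_{02}<0.5$. If $p\le\frac12$, then $m_0\le1$ and $\Delta_0\ge\frac{105}{16}$, so $F_{02}\le\frac{80\cdot16}{21\cdot105}<0.59$.

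With $U_4\le1/(36+4q^2)$ and (13), the remaining terms with $j=0$, $j=2$ and $j\ge4$ add up to at most

$$\tfrac8{63}+\tfrac{40}{189}+\tfrac1{18}<0.40 .$$

Thus $\mu<1$ for $\mathrm{Re}\,\zeta\ge0$, and (6) gives:

**(D)** *For $-1\le\sigma<0$ and $\rho>0$, every unstable even mode has $\omega>\rho$.*

### B. Oscillatory neck instability

We now show that these modes are slow.

**(E)** *For $-1\le\sigma<0$ and $\rho>0$, every even mode has $\mathrm{Re}\,\lambda<0.657$.*

Put $h=-\sigma$ and suppose that $y\ge0.657$, so that $y^2>0.4316$. By (D), $\lambda^2$ is not real. Pairing the equations (3) with $u$ and $w$ shows that $\lambda\langle u,w\rangle$ and $\lambda\langle w,u\rangle$ are both real. Therefore

$$\langle u,w\rangle=0,\qquad \langle w,Bw\rangle=0,\qquad B=L-\rho .\tag{14}$$

*Frequencies $\rho\le1$.* Write $w=w_0\varphi+w_c$ with $w_c\perp\varphi$. The operator $B$ is positive on $\varphi^\perp$, and (14) gives $\langle w_c,Bw_c\rangle=\rho|w_0|^2$. In particular $w_0\ne0$.

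Let $\chi=V\varphi-\frac23\varphi$. Then $\chi\perp\varphi$ and $\langle\chi,B\chi\rangle=\frac{32}{105}-\frac{4\rho}{45}$. Projecting $(B-4hV)Bw=\Lambda^2w$ onto $\varphi$ gives

$$(\Lambda^2-\Theta)w_0=-4h\langle\chi,Bw_c\rangle,\qquad \Theta=\rho^2+\tfrac83h\rho .$$

By the Cauchy–Schwarz inequality,

$$(\omega^2+y^2-\Theta)^2+4\Theta y^2=|\Lambda^2-\Theta|^2\le16h^2\rho\Big(\frac{32}{105}-\frac{4\rho}{45}\Big).$$

For $\rho\ge0.09$ this implies

$$y^2\le\frac{4h^2\left(\frac{32}{105}-\frac{4\rho}{45}\right)}{\rho+\frac83h}<0.431 .$$

For $\rho\le0.09$ we have $\Theta<y^2$, so $|\Lambda^2-\Theta|\ge y^2+\Theta$. Then

$$y^2\le h\Big(4\sqrt{32\rho/105}-\tfrac83\rho\Big)<0.423 .$$

Both bounds contradict the assumption.

*Frequencies $\rho>1$.* By (14) we may normalize $\|a\|=\|b\|=1$, and $\langle a,b\rangle$ is real. Pairing (4) with $a$ gives $y=2h\,|\mathrm{Im}\langle a,(V-\frac12)b\rangle|\le h$. Hence $h\ge0.657$.

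With $H=L-2V$, equations (4) read

$$(H-\zeta_1)a=2V[hb-(1-h)a],\qquad (H-\zeta_2)b=2V[ha-(1-h)b].\tag{15}$$

Both square brackets have norm at most one. On even functions, $H$ has continuous spectrum $[1,\infty)$ and a single eigenvalue. Its normalized eigenfunction is $\psi\propto\mathrm{sech}^\nu x$, with $\nu=(\sqrt{17}-1)/2$. We need the constants

$$\epsilon_0=\langle\psi,H\psi\rangle=1-\nu^2=-1.438447\ldots,\qquad W=\langle\psi,2V\psi\rangle=\frac{4\nu}{2\nu+1}=1.514928\ldots,$$

$$\|2V\psi\|^2=\frac{64}{17+2\sqrt{17}}=2.535033\ldots,\qquad v=2V\psi-W\psi,\qquad \|v\|<0.49 .$$

Write $a=a_0\psi+a_c$ and $b=b_0\psi+b_c$, and let $\Pi$ be the projector onto even functions orthogonal to $\psi$. The plan is to show that $\tau=\|b_c\|/\|a_c\|$ is small, and that this confines $\Lambda$ to a small disc centered on the real axis.

We first estimate a trace. For real $\epsilon=1-p^2$, the functions $f_n$ with $q=0$ diagonalize $V^{1/2}(H-\epsilon)^{-1}V^{1/2}$, with eigenvalues $(m_n^2-\frac{17}4)^{-1}$. The three-term recurrence for $G_n$ gives

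$$\langle f_n,Vf_n\rangle=\frac12+\frac{p^2-1/4}{2(m_n^2-1)} .$$

Using partial fractions and $\sum_{n\ \rm even}(m_n^2-1)^{-1}=1/(2p-1)$, we obtain in the even sector

$$\Phi(\epsilon)=\mathrm{tr}\,V(H-\epsilon)^{-1}V=\tfrac1{13}\big[2(p^2+3)\Sigma_1-p-\tfrac12\big],$$

$$\Phi'(\epsilon)=\frac1{13}\Big[\frac{2(p^2+3)}p\Sigma_2-2\Sigma_1+\frac1{2p}\Big],$$

where

$$\Sigma_1=\sum_{n\ \rm even}\frac1{m_n^2-17/4},\qquad \Sigma_2=\sum_{n\ \rm even}\frac{m_n}{(m_n^2-17/4)^2}.$$

Take $p=1.2$, that is, $\epsilon=-0.44$, and keep the terms $n\le6$. The tail of $\Sigma_1$ is at least $\sum_{n\ge8}(m_n^2-1)^{-1}=1/17.4$. By convexity, the tail of $\Sigma_2$ is at most $1/[4(8.7^2-\frac{17}4)]$. This gives $\Sigma_1>-0.51832$, $\Sigma_2<0.97383$ and $4\Phi'<2.6646$. Subtracting the bound-state term, we bound the operator norm by the Hilbert–Schmidt norm:

$$\|\Pi(H+0.44)^{-1}2V\|^2\le4\Phi'-\frac{\|2V\psi\|^2}{(\epsilon_0+0.44)^2}<2.6646-2.5429<0.122 .$$

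Let $e=\mathrm{Re}\,\zeta_2=\rho-\omega$, which is negative by (D). For $\epsilon\ge1$,

$$\frac{(\epsilon+0.44)^2}{|\epsilon-\zeta_2|^2}\le1+\frac{(e+0.44)_+^2}{y^2},$$

where $(\cdot)_+$ denotes the positive part. Also $\mathrm{Re}\,\zeta_1=2\rho-e>2-e$. Projecting (15), we find

$$\|b_c\|^2\le0.122\Big[1+\frac{(e+0.44)_+^2}{y^2}\Big],\qquad |a_0|^2\le\frac{2.5351}{(3.438-e)^2+y^2}.$$

Since $\|a_c\|^2=1-|a_0|^2$, it follows that

$$\tau^2\le\frac{0.133}{0.819}<0.403^2\quad(e\le-\tfrac14),\qquad \tau^2\le\frac{0.177}{0.793}<0.473^2\quad(-\tfrac14<e<0).\tag{16}$$

Next we project (15) onto $\psi$. With $Y=\rho-\epsilon_0-(1-h)W$,

$$(\Lambda-Y)b_0-hWa_0=\langle v,\,ha_c-(1-h)b_c\rangle,$$

$$-(\Lambda+Y)a_0-hWb_0=\langle v,\,hb_c-(1-h)a_c\rangle .$$

Put $\omega_0=(Y^2-h^2W^2)^{1/2}$ and $\tanh2\vartheta=hW/Y$. This ratio is at most $W/(1-\epsilon_0)$, so $\cosh\vartheta<1.067$ and $\sinh\vartheta<0.372$.

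Multiply the first equation by $\cosh\vartheta$ and subtract the second multiplied by $\sinh\vartheta$. The left side becomes $(\Lambda-\omega_0)\tilde b$, where $\tilde b=b_0\cosh\vartheta+a_0\sinh\vartheta$. Since $\tau<1$, the right side has modulus at most $\|v\|\,(\|a_c\|\cosh\vartheta+\|b_c\|\sinh\vartheta)$. Hyperbolic rotations preserve $|b_0|^2-|a_0|^2$, so

$$|\tilde b|^2\ge|b_0|^2-|a_0|^2=\|a_c\|^2-\|b_c\|^2 .$$

Therefore

$$|\Lambda-\omega_0|\le\frac{0.49\,(1.067+0.372\,\tau)}{\sqrt{1-\tau^2}}.\tag{17}$$

If $e\le-\frac14$, then (16) and (17) give $y<0.652$, a contradiction.

If $-\frac14<e<0$, they give $|\Lambda-\omega_0|<0.70$. However, $h\ge0.657$ and $\rho>1$ imply

$$\omega_0^2\ge(\rho-0.077)(\rho+1.913)\ge(\rho+0.6)^2,$$

whereas $\omega<\rho+\frac14$. Hence $|\Lambda-\omega_0|^2\ge0.35^2+0.657^2>0.74^2$, again a contradiction. This proves (E).

### C. Growth rates of the in-phase snake and the anti-phase neck

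Let $\Gamma_s$ be the root of $\bar\mu=1$ in the odd sector with $\sigma=-1$. Let $\Gamma_n(\sigma)$ be the root in the even sector with $\sigma>0$.

The latter exists for every $\sigma>0$. Indeed, on the trial vector $V^{1/2}\varphi$ the bound state of $L$ makes $\mu(y+iy)$ diverge like $1/y$ as $y\to0$. Since $\bar\mu$ is continuous, strictly decreasing where positive, and proportional to $\sigma$, the function $\Gamma_n$ is continuous and strictly increasing.

*Lower bounds.* We apply (10) at two points.

For $\sigma=-1$, $s=1$ and $(p,q)=(0.75,\,0.438)$, we have $2pq=0.657$ and $\Delta_1<0.2701$. The first five terms of $S$ are $0.074579$, $0.009790$, $0.002545$, $0.000916$ and $0.000401$. Hence $16q^2S>0.2708$.

For $\sigma=\frac{123}{223}$, $s=0$ and $(p,q)=(0.75,\,0.44)$, we have $2pq=0.66$ and $\Delta_0<0.0424$. The first three terms of $S$ are $0.040369$, $0.004110$ and $0.000928$. Hence $16\sigma^2q^2S>0.0427$.

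Thus $\Gamma_s$ exists, and

$$\Gamma_s>0.657,\qquad \Gamma_n(\tfrac{123}{223})>0.66 .\tag{18}$$

*Upper bounds.* We verify (11) along the whole curve $q=y/(2p)$, $p>0$, in the two cases

$$(\sigma,s,y)=(-1,\,1,\,0.66)\qquad\text{and}\qquad(\sigma,s,y)=(\tfrac6{11},\,0,\,0.657).$$

Suppose that $S\le\bar S$ and $R\le\bar R<1$ on some interval of $p$, and choose a constant $J\le4\alpha-16\sigma^2\bar S/(1-\bar R)$. By (8), condition (11) holds on that interval if

$$g(p)=X^2+Jq^2>4\sigma^2,\qquad X=m_s^2+q^2-\alpha .\tag{19}$$

Here $4\sigma^2$ equals $4$ in the first case and $1.19008\ldots$ in the second.

For $p\le0.45$ we have $q^2>\frac12$. In the first case, (12) and (13) allow $\bar S=\frac37$, $\bar R=\frac16$ and $J=8.7$. In the second they allow $\bar S=\frac14$, $\bar R=\frac1{10}$ and $J=3.3$. In both cases $Jq^2>4\sigma^2$.

For $p\ge0.45$ we use

$$S\le\frac{D_{s,s+2}^2}{\Delta_{s+2}}+\frac{D_{s,s+4}^2}{\Delta_{s+4}}+\frac{D_{s,s+6}^2}{m_{s+6}}\,U_{s+6},\qquad R\le32\sigma^2q^2U_{s+2}^2 .\tag{20}$$

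Both right-hand sides decrease along the curve. The quantities $D_{sn}^2$ and $D_{sn}^2/m_n$ decrease with $p$, by their explicit form. Since $q^2/p<1.2$, the quantity $(m_n-1)^2+q^2$ increases for $n>s$, and

$$\frac{d\Delta_n}{dp}=4(m_n^2+q^2-\alpha)\Big(m_n-\frac{q^2}p\Big)-\frac{8\alpha q^2}p>0\qquad(n>s).$$

It therefore suffices to evaluate (20) at the left end of each interval.

The function $X(p)$ is convex. It is also positive for $p\ge0.45$, because $X\ge y+(2s+1)p+(s+\frac12)^2-\alpha$. Hence $g$ is convex, with $g''\ge2X'^2$. The table lists the resulting constants, together with $g$ and $g'$ at one point $p_0$ of each interval.

| $\sigma$ | interval of $p$ | $\bar S$ | $\bar R$ | $J$ | $p_0$ | $g(p_0)$ exceeds | $g'(p_0)$ |
|---|---|---|---|---|---|---|---|
| $-1$ | $[0.45,0.66]$ | 0.141 | 0.030 | 14.6 | 0.66 | 4.09 | $-6.3$ |
| $-1$ | $[0.66,0.72]$ | 0.104 | 0.011 | 15.31 | 0.72 | 4.005 | $-2.1$ |
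| $-1$ | $[0.72,\infty)$ | 0.095 | 0.008 | 15.46 | 0.75 | 4.005 | $0.03$ |
| $6/11$ | $[0.45,0.66]$ | 0.074 | 0.025 | 4.27 | 0.66 | 1.24 | $-1.8$ |
| $6/11$ | $[0.66,\infty)$ | 0.054 | 0.009 | 4.376 | 0.74 | 1.1936 | $-0.09$ |

On each finite interval, $p_0$ is the right end and $g'(p_0)<0$, so $g\ge g(p_0)$. On the infinite intervals, $X'>1.5$ gives $g''>4$. Together with $|g'(p_0)|<0.1$, this yields $g\ge g(p_0)-0.00125$. Thus (19) holds everywhere, and

$$\Gamma_s<0.66,\qquad \Gamma_n(\tfrac6{11})<0.657 .\tag{21}$$

### D. The threshold

By (18) and (21), the equation $\Gamma_n(\sigma)=\Gamma_s$ has exactly one root $\sigma_{sn}$, and $\frac6{11}<\sigma_{sn}<\frac{123}{223}$. It remains to go through the sectors.

- For $\sigma=0$ there is no growth, because $L$ is self-adjoint.
- For $\sigma>0$, odd modes are stable by (C).
- For $\sigma<0$, even modes have $y<0.657<\Gamma_s$ by (E).
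- For $-1<\sigma<0$, odd modes have $y<\Gamma_s$. This follows from (6), since $\bar\mu(\Gamma_s)=|\sigma|<1$.

Only the in-phase snake and the even modes with $\sigma>0$ remain. By (A), their largest growth rates are $\Gamma_s$ and $\Gamma_n(\sigma)$, and only real eigenvalues attain them. Monotonicity of $\Gamma_n$ now proves statements (i) and (ii). Finally, $\beta=(1+\sigma)/(1-\sigma)$ maps the ends of the interval for $\sigma_{sn}$ to $3.40$ and $3.46$.

## VI. DISCUSSION

The numerical threshold $3.47$ of [7] lies just above our interval. The long-wave threshold, given there as about $3.55$, can also be corrected. The long-wave formulas of [7] read $\lambda^2\simeq4\rho/3$ for the snake and $\lambda^2\simeq2\rho/I(\sigma)$ for the anti-phase neck, where $I=\langle\mathrm{sech}\,x,(L+4\sigma V)^{-1}\mathrm{sech}\,x\rangle$. Expansion in the basis of Section IV with $p=1$ and $q=0$ gives

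$$I(\sigma)=\sum_{n=1,3,5,\dots}\frac{2(2n+1)}{n(n+1)\,[n(n+1)-2+4\sigma]} .$$

This function decreases for $\sigma>0$. It equals $1.5003$ at $\beta=3.47$ and $1.4978$ at $\beta=3.48$, so the long-wave rates cross between these two values. The neck therefore becomes the fastest mode slightly before it wins in the long-wave limit.

The threshold $\sigma_{sn}$ applies unchanged when the two self-phase coefficients differ. For any two-component soliton of the form (2) with $\beta=M_{12}$ and $\det M\ne0$,

$$\sigma_*=\frac{(\beta-M_{11})(\beta-M_{22})}{\beta^2-M_{11}M_{22}} .$$

Elliptically polarized solitons with unequal propagation constants are not of the form (2). Our conclusions nevertheless persist near the linear and circular limits, as we now show.

Let $\Gamma\ge0$ be the largest growth rate in a sector, and consider $\rho\ge0$ and $y\ge\Gamma+\varepsilon$ with $\varepsilon>0$. The operator $1+2\sigma[K(\zeta_1)+K(\zeta_2)]$ is invertible on this set. Its limits at infinity are $1$ and $1+2\sigma K(\zeta)$ with $\mathrm{Im}\,\zeta\ne0$. These are also invertible, because $L+2\sigma V$ is self-adjoint. Hence the resolvent of (3) is uniformly bounded on the set, and a small bounded perturbation creates no eigenvalue there. Since isolated eigenvalues persist, the largest even and odd growth rates are continuous under such perturbations.

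Consequently, for $\beta\ne\beta_{sn}$, the same parity wins for all even solitons whose profiles and propagation constants are close enough to those of the linearly polarized one. The EVP of a circularly polarized soliton consists of (3) with $\sigma=-1$ and a neutrally stable part. So close to circular polarization the snake wins for every $\beta$. *For $\beta>\beta_{sn}$, the symmetry of the fastest mode must therefore change as the polarization goes from linear to circular.* We have not proved that this change occurs only once, and we have not treated the nonlinear stage of MI.

## VII. SUMMARY

We have identified the fastest MI of common-profile bright solitons in $N$ incoherently coupled NLS equations with normal GVD. It is never oscillatory, and its type is decided by the single number $\sigma_*$. Below a universal threshold it is the in-phase snake, with growth rate between $0.657\kappa$ and $0.660\kappa$; the proof of this bound also settles which mode is fastest for the single NLS equation. Above the threshold it is a neck mode that breaks the polarization symmetry. For the linearly polarized soliton the threshold is unique and satisfies $3.40<\beta_{sn}<3.46$. All real growth rates, at all frequencies, are given by the exact relation (9).
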